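\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}{\mathbb P}^1}
\newcommand{\Sg}{{\mathbb S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}[1]{\ensuremath{\overline{\mathcal M}{}^{#1}_0(\R)}}
\newcommand{\oM}[1]{\ensuremath{{\mathcal M}^{#1}_0(\R)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{hnote}{Historical Note}
\newtheorem*{ack}{Acknowledgments}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the tessellation of real moduli spaces by associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
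We give an elementary proof that \M{n} is tiled by $\frac12(n-1)!$
associahedra, glued along twists. Certain sums of cross-ratios map a closed
tile homeomorphically onto a rectangular box. This is checked one coordinate
at a time, and comes down to the monotonicity of $(z-b)/(z-a)$.
\end{abstract}

\maketitle

{\small
\begin{ack}
The theorem proved here is Devadoss's \cite[Theorem 3.1.3 and Proposition
3.1.2]{dev}, and the cell decomposition goes back to Kapranov \cite{kap}.
The construction closest to our argument is the combinatorial subdivision of
a cube by Saneblidze and Umble \cite{su}. The new ingredient, as far as we
know, is formula \eqref{e:y}, which realizes such a subdivision directly on
the moduli space.
\end{ack}}

\baselineskip=15pt

\section{The Moduli Space}

\subsection{} \label{ss:facts}
Configurations of $n$ labeled points on $\RP$, up to projective equivalence,
fall into $\frac12(n-1)!$ open cells. The tessellation theorem says that the
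closure of each cell in the Deligne--Mumford--Knudsen compactification is a
Stasheff associahedron, that these closures cover the space, and that they
meet according to a simple rule. We prove all three assertions
(Proposition~\ref{p:faces} and Theorem~\ref{t:main}), starting from the
definition.

\begin{defn}
A \emph{stable curve} is a tree of copies of $\RP$, called \emph{bubbles},
joined at \emph{double points} and carrying $n\geq 3$ distinct \emph{marked
points} $x_1,\dots,x_n$ away from the double points. Marked and double points
are called \emph{special}, and every bubble must contain at least three of
them. The points of \M{n} are the stable curves, up to projective
transformations of the bubbles. The curves with one bubble form \oM{n}.
\end{defn}

We use only the following foundational facts about the topology, which come
from the construction of the moduli space as a projective variety
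\cite{knu}; see \cite[\S2]{ehkr} for the real points.
\begin{enumerate}
\item \M{n} is compact and Hausdorff, and the cross-ratio identifies \M{4}
with $\RP$.
\item The following operations are continuous: permuting the labels, gluing
two curves at marked points, and forgetting a marked point (a bubble left
with only two special points is then contracted).
\end{enumerate}

\subsection{}
Put $m=n-1$ and write $x_\infty$ for $x_n$. The bubble containing $x_\infty$
is the \emph{root}. On each bubble $B$, place at $\infty$ the special point
leading to $x_\infty$. The rest of $B$ is then an affine line, with at least
two special points on it.

\begin{defn}
Let $x_i^B$ be the special point of $B$ that leads to $x_i$. The
\emph{cluster} of $B$ is the set $S_B=\{i\leq m \mid x_i^B\neq\infty\}$.
\end{defn}

The root has cluster $\{1,\dots,m\}$, and clusters shrink strictly as we move
away from it. Given distinct $i,j,k\leq m$, let $B$ be the bubble with the
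smallest cluster containing all three. It is the only bubble on which
$x_i^B,x_j^B,x_k^B$ are finite and not all equal. Set
\begin{equation} \label{e:r}
r_{i,j,k}=\frac{x_k^B-x_j^B}{x_k^B-x_i^B}\ \in\ \R\cup\{\infty\}.
\end{equation}
This is the cross-ratio of the curve left after forgetting every marked point
but $x_i,x_j,x_k,x_\infty$. Hence $r_{i,j,k}$ is continuous on \M{n}, and it
does not change when some other marked point is forgotten.

\section{The Associahedron}

\subsection{}
We describe the closed tile outright. That it is the closure of an open cell
will be a consequence, so no limits of curves have to be computed.

\begin{defn}
A stable curve is \emph{ordered} if on every bubble $B$ the sequence
$(x_i^B)_{i\in S_B}$, listed by increasing $i$, is weakly monotone. Let
$K_m\subset\M{m+1}$ be the set of ordered curves, and let $\A_m\subset K_m$
consist of those with one bubble.
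\end{defn}

Thus $\A_m$ is the open cell of configurations $x_1<\dots<x_m$ on the line.

\begin{lem} \label{l:closed}
A curve is ordered if and only if $r_{i,j,k}\in[0,1]$ for all $i<j<k$. In
particular, $K_m$ is compact, and forgetting $x_{m+1}$ defines a map
$\pi:K_{m+1}\to K_m$.
\end{lem}

\begin{proof}
A finite real sequence is weakly monotone exactly when, of any three terms,
the middle one lies weakly between the other two. For three equal terms this
is automatic. For three terms $x_i^B,x_j^B,x_k^B$ that are not all equal, it
says that $r_{i,j,k}\in[0,1]$.
\end{proof}

\subsection{}
As a last marked point travels from its neighbor to $x_\infty$, it may cross
several bubbles. A single ratio follows it across only one of them, so we add
the ratios together. For $2\leq j<m$, define a continuous function on $K_m$ by
\begin{equation} \label{e:y}
y_j=\sum_{i<j} r_{i,j,j+1}.
\end{equation}
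On $\A_m$ this is $\sum_{i<j}(x_{j+1}-x_j)/(x_{j+1}-x_i)$.

\begin{lem} \label{l:fiber}
For $m\geq2$, the map $(\pi,y_m):K_{m+1}\to K_m\times[0,m-1]$ is a bijection.
\end{lem}

\begin{proof}
Fix $C\in K_m$, with coordinates that make each sequence $(x_i^B)$ weakly
increasing. Every stable curve lying over $C$ has the form $C_p$, obtained by
placing $x_{m+1}$ at a point $p\in C$. If $p$ is special, this means inserting
at $p$ a new bubble with three special points, one of them $x_{m+1}$.

Let $B_1,\dots,B_s$ be the bubbles of $C$ met in going from $x_m$ to
$x_\infty$. Write $S_t$ for the cluster of $B_t$ and put $S_0=\{m\}$, so that
\[
S_0\subsetneq S_1\subsetneq\dots\subsetneq S_s=\{1,\dots,m\}.
\]
The arcs $[x_m^{B_t},+\infty]\subset B_t$ join end to end to form a path
$\gamma$ from $x_m$ to $x_\infty$.

We claim that $C_p$ is ordered if and only if $p\in\gamma$. A new bubble
imposes no condition, since its sequence has the form $a,\dots,a,b$. On a
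bubble $B$ of $C$ the sequence is weakly increasing and not constant, so the
condition is that the point of $B$ leading to $p$ lie in
$[\max_{i\in S_B}x_i^B,+\infty]$. Every $p\in\gamma$ satisfies these
conditions. Conversely, the condition on $B_s$ puts $p$ either on the last arc
of $\gamma$ or on the branch beginning with $B_{s-1}$. Repeating this down to
$B_1$ gives $p\in\gamma$.

Now let $p$ be an interior point of the $t$-th arc, with coordinate $z$. By
\eqref{e:r}, the term $r_{i,m,m+1}$ of $y_m$ equals $1$ if $i\in S_{t-1}$ and
$0$ if $i\notin S_t$. Therefore
\[
y_m(C_p)=|S_{t-1}|-1+\sum_{i\in S_t\setminus S_{t-1}}
\frac{z-x_m^{B_t}}{z-x_i^{B_t}}.
\]
In each fraction $x_i^{B_t}<x_m^{B_t}<z$, so it increases strictly from $0$
to $1$ along the arc. Thus $y_m$ maps the open arc bijectively onto the
interval $(|S_{t-1}|-1,\,|S_t|-1)$. At the $s+1$ endpoints of the arcs, the new
bubble has cluster $S_t\cup\{m+1\}$ for $t=0,\dots,s$. There $r_{i,m,m+1}$ is
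$1$ for $i\in S_t$ and $0$ otherwise, so $y_m=|S_t|-1$. Altogether,
$p\mapsto y_m(C_p)$ is a bijection from $\gamma$ to $[0,m-1]$.
\end{proof}

\begin{thm} \label{t:box}
The map
\[
(y_2,\dots,y_{m-1}):K_m\longrightarrow[0,1]\times[0,2]\times\dots\times[0,m-2]
\]
is a homeomorphism carrying $\A_m$ onto the interior of the box. In
particular, $K_m$ is the closure of $\A_m$ in \M{m+1}.
\end{thm}

\begin{proof}
Since $K_2=\A_2$ is a point, Lemma~\ref{l:fiber} and induction show that the
map is bijective. It is continuous and $K_m$ is compact, so it is a
homeomorphism. In the lemma, $C_p$ has one bubble exactly when $C$ has one
bubble and $0<y_m<m-1$. This identifies the image of $\A_m$, again by
induction.
\end{proof}

\subsection{}
In an ordered curve every cluster is an interval. This holds for the root, and
passes from a bubble to the next ones because their clusters are level sets of
a monotone sequence. So the clusters of the non-root bubbles form a
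\emph{bracketing} of the word $12\cdots m$: a set of proper subintervals of
length at least two, any two of them nested or disjoint. There is one bracket
for each double point.

Equivalently, label the sides of an $n$-gon $1,\dots,m,\infty$ in order, and
for each bracket draw the diagonal cutting off its sides. Bracketings then
become sets of non-crossing diagonals. The \emph{associahedron}
\cite{sta,lee} is the regular CW ball with one face for each bracketing, in
which adding brackets means passing to a smaller face.

\begin{prop} \label{p:faces}
The space $K_m$ is an associahedron. The curves with a given bracketing of $k$
brackets form an open face of codimension $k$, whose closure is a product of
$k+1$ associahedra.
\end{prop}

\begin{proof}
Let $\beta$ be a bracketing with $k$ brackets. The whole word and the brackets
split into maximal pieces, each a letter or a smaller bracket. Let
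$m_0,\dots,m_k$ be the numbers of pieces, so that $\sum(m_i-2)=m-2-k$. Gluing
curves in the pattern of $\beta$ yields an ordered curve exactly when all the
curves glued are ordered. We get a continuous map
\[
K_{m_0}\times\dots\times K_{m_k}\longrightarrow K_m.
\]
It is a bijection onto the curves whose bracketing contains $\beta$, the
inverse being to cut at the $k$ double points named by $\beta$. By
Theorem~\ref{t:box} the source is a closed ball, so the map is an embedding.
The interior $\A_{m_0}\times\dots\times\A_{m_k}$ goes onto the curves with
bracketing exactly $\beta$, and the boundary onto those with further brackets.
These embeddings therefore make $K_m$ a regular CW complex with the required
faces.
\end{proof}

\begin{rem}
It does not matter which model of the associahedron is meant. Finite regular
CW complexes with isomorphic face posets are homeomorphic cell by cell: work
up the skeleta, extending homeomorphisms of boundary spheres radially. So
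$K_m$ is homeomorphic, face by face, to any convex realization.
\end{rem}

\begin{exmp}
Figure~\ref{f:k4} shows the pentagon $K_4$ as a rectangle, with $y_3$
horizontal and $y_2$ vertical. The fibers of $\pi$ are the horizontal
segments. The bottom one lies over the curve $1(23)$, where $\gamma$ has two
arcs. Their common endpoint is the fifth vertex.
\end{exmp}

\begin{figure}[h]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(200,104)(-30,-17)
\put(0,0){\line(1,0){140}}   \put(0,70){\line(1,0){140}}
\put(0,0){\line(0,1){70}}    \put(140,0){\line(0,1){70}}
\put(0,0){\circle*{4}}       \put(70,0){\circle*{4}}
\put(140,0){\circle*{4}}     \put(0,70){\circle*{4}}
\put(140,70){\circle*{4}}
\put(0,-11){\makebox(0,0){$1(2(34))$}}
\put(70,-11){\makebox(0,0){$1((23)4)$}}
\put(140,-11){\makebox(0,0){$(1(23))4$}}
\put(0,81){\makebox(0,0){$(12)(34)$}}
\put(140,81){\makebox(0,0){$((12)3)4$}}
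\put(70,35){\makebox(0,0){$1234$}}
\end{picture}
\caption{$K_4$ as a box}
\label{f:k4}
\end{figure}

\begin{hnote}
The substantial step in the tessellation theorem is that the closed tile is a
ball with the faces of the associahedron. Devadoss defines $K_m$ as the
closure of $\A_m$, and exhibits it as a truncated simplex by means of
Kapranov's iterated blow-up \cite[\S\S2.3, 4.1, 5.4]{dev}; see also
\cite{kap,djs}. Later approaches use the moment map of a toric variety
\cite{ahl,lam}, or assemble a homeomorphism with a cube complex from charts
indexed by trees \cite{iklpr}. Galashin \cite{gal} proves a generalization to
posets. Here Lemma~\ref{l:fiber} takes the place of the blow-ups, the toric
variety and the charts; we have not even used that \M{n} is a manifold. Our
map does not preserve corners, as Figure~\ref{f:k4} shows, but the theorem is
a topological one.

The ingredients have their own history. The ratios \eqref{e:r} are standard
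coordinates on compactified configuration spaces \cite{ltv}, and the
description of the curves over $C$ is Knudsen's \cite{knu}. Saneblidze and
Umble \cite[\S2]{su} construct the abstract $K_{m+1}$ by subdividing
$K_m\times[0,1]$. The box of Theorem~\ref{t:box} is the one spanned by the
bracket vectors of Huang and Tamari \cite{ht}; see \cite{pp}, and \cite{gu}
for its relation to Loday's polytope.
\end{hnote}

\section{The Tessellation}

\subsection{}
The symmetric group $\Sg_n$ acts on \M{n} by relabeling. The cell $\A_{n-1}$
consists of the configurations that run around the circle in the order
$1,\dots,n$, in either direction. Hence the dihedral group $D_n\subset\Sg_n$
preserves it, and preserves its closure $K_{n-1}$. Let
$K_{n-1}\times_{D_n}\Sg_n$ be the quotient of $K_{n-1}\times\Sg_n$ by
$(\delta C,\sigma)\sim(C,\sigma\delta)$ for $\delta\in D_n$. It is a disjoint
union of $\frac12(n-1)!$ copies of $K_{n-1}$, one for each coset $\sigma D_n$.

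Each coset has two members fixing $n$, and their words
$w=\sigma(1)\cdots\sigma(m)$ are reverses of one another. The \emph{tile}
$K^w=\sigma K_{n-1}$ consists of the curves that are ordered when the labels
are listed as in $w$. Its open faces are named by the bracketings of $w$.

\begin{defn}
A \emph{twist} of a bracketed word reverses the contents of one bracket, inner
brackets included. Two bracketed words are \emph{equivalent} if they are
related by twists and reversals of the whole word.
\end{defn}

On the polygon, a twist reflects the piece cut off by a diagonal. This is the
operation of \cite[\S3.1]{dev}.

\begin{thm} \label{t:main}
For $n\geq3$, the map
\[
K_{n-1}\times_{D_n}\Sg_n\longrightarrow\M{n},\qquad (C,\sigma)\mapsto\sigma C,
\]
is a continuous surjection. It embeds each of the $\frac12(n-1)!$ associahedra,
and maps the union of their interiors bijectively onto \oM{n}. Two open faces
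have the same image if their bracketed words are equivalent, and disjoint
images otherwise. An open face of codimension $k$ lies in exactly $2^k$ tiles.
\end{thm}

\begin{proof}
Each $\sigma$ is a homeomorphism, so the map is continuous and embeds each
copy. Let $C$ be any curve, with $k$ double points. Choose a direction on each
of its $k+1$ affine lines. Read the finite special points of the root in the
chosen direction, writing a marked point as its label, and a double point as a
bracket enclosing the reading of the next bubble. The result is a bracketed
word whose open face contains $C$. Conversely, if $C\in K^w$, each bubble has
exactly one direction in which its points follow $w$, and reading in these
directions returns $w$.

So the words $w$ with $C\in K^w$ correspond bijectively to the $2^{k+1}$
choices of directions. Each tile has two words, so $C$ has exactly $2^k$
preimages. This gives surjectivity and the count of tiles, and the case $k=0$
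gives the bijection on interiors.

A twist changes the direction on one non-root bubble and on all bubbles beyond
it. Reversing the whole word does the same for the root. Working outward from
the root, these moves turn any choice of directions into any other. Hence, for
every $C$, the bracketed words whose open faces contain $C$ form exactly one
equivalence class. It follows that equivalent faces contain the same curves,
and that inequivalent faces have none in common.
\end{proof}

A continuous surjection between compact Hausdorff spaces is a quotient map. So
\M{n} is, as a topological space, the result of gluing the tiles in this way,
and the faces make it a regular CW complex.

\subsection{}
For completeness we recover the Euler characteristic
\cite[Theorem 3.2.3]{dev}. We use the familiar method of summing over trees
(compare Manin \cite{man}), which avoids counting the faces of each dimension.

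\begin{cor}
With the convention $(-1)!!=1$,
\[
\chi(\M{n})=
\begin{cases}
0 & n\text{ even},\\
(-1)^{\frac{n-3}{2}}(n-2)\,((n-4)!!)^2 & n\text{ odd}.
\end{cases}
\]
\end{cor}

\begin{proof}
Let $F=u+\sum_{m\geq2}\chi(\M{m+1})\,u^m/m!$. By Theorem~\ref{t:main}, a cell
is specified by a partition of the $m$ labels into $d\geq2$ blocks at the root,
one of the $d!/2$ orders of the blocks up to reversal, and a cell for each
block with more than one label. The root contributes $d-2$ to the dimension.
Therefore
\[
F=u+\sum_{d\geq2}(-1)^d\,\frac{d!}{2}\,\frac{F^d}{d!}=u+\frac{F^2}{2(1+F)}.
\]
This says $(F+1-u)^2=1+u^2$, so $F=u-1+\sqrt{1+u^2}$. Thus $\chi$ vanishes for
odd $m\geq3$. For $m=2j$ it equals
$(2j)!\binom{1/2}{j}=(-1)^{j-1}(2j-1)!!\,(2j-3)!!$, which is the stated value
at $n=2j+1$.
\end{proof}

\end{document}
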